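\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\up}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainThm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

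\title[A short proof of local $\m$-adic constancy]
{A short proof of the local $\m$-adic constancy \\
of $F$-pure thresholds and test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez, N\'u\~nez-Betancourt, and Witt proved that adding terms of high
order to a polynomial with an isolated singularity changes neither its local
$F$-pure threshold nor its local test ideals with parameter less than one.
We give a short, self-contained proof, by induction on the base $p$ digits of
the parameter. The inductive step is one application of Nakayama's lemma.
The argument replaces their exponential bounds by a linear one, and it
identifies exactly which hypersurfaces have locally constant test ideals.
\end{abstract}

\maketitle

\section{Introduction}

To an element $f$ of an $F$-finite regular local ring of characteristic $p>0$,
the Frobenius map attaches a decreasing family of test ideals
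$\tau(f^\lambda)$, indexed by the real numbers $\lambda\geq 0$
\cite{HY,BMS08}. The parameters at which the family drops are the $F$-jumping
numbers of $f$, and the first drop occurs at the $F$-pure threshold $\fpt(f)$
\cite{TW}. These invariants play the roles that multiplier ideals, their
jumping numbers, and the log canonical threshold play over the complex numbers.

Guided by this analogy, Blickle, Musta\c{t}\u{a}, and Smith conjectured that
$F$-pure thresholds satisfy the ascending chain condition
\cite[Conjecture 4.4]{BMS09}. The conjecture, now a theorem of Sato
\cite{Sato}, implies that a perturbation of sufficiently high order cannot
lower $\fpt(f)$. For isolated singularities, Hern\'andez,
N\'u\~nez-Betancourt, and Witt showed that such a perturbation preserves every
test ideal with parameter less than one \cite{HNBW}. The purpose of this note
is to give a simple proof of their theorem, in the following form.

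\begin{MainThm}[cf.\ Theorem \ref{main: T}]
Let $R$ be a polynomial ring in $n$ variables over an $F$-finite field of
characteristic $p$, and let $\m$ be the ideal of the origin. Suppose that the
ideal $\Jac(f)=(f,\partial_1f,\dots,\partial_nf)$ is $\m$-primary, of colength
$\ell$. If $h\in\m^{p(\ell+n)}$, then, in $R_\m$,
\begin{enumerate}
\item $\tau(f^\lambda)=\tau((f+h)^\lambda)$ for all $0\leq\lambda<1$, and
\item $f$ and $f+h$ have the same $F$-pure threshold and the same $F$-jumping
numbers.
\end{enumerate}
\end{MainThm}

\begin{remark}
In \cite{HNBW}, the $F$-pure thresholds are shown to agree for $h\in\m^N$, and
the test ideals for $h\in\m^M$, where $N=p^{2\ell}n$ and
$M=p^{2\ell+1}(\ell+1)n$. Since $\ell,n\geq1$, we have
\[
p(\ell+n)\leq p(\ell+1)n\leq p^{\ell+1}n\leq N<M,
\]
so the Theorem contains both statements, constants included.
\end{remark}

We know of two earlier approaches. The proof in \cite{HNBW} starts from the
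theorem of Katzman, Lyubeznik, and Zhang that
$\Jac(f)\subseteq\tau(f^\lambda)$ for $\lambda<1$ \cite{KLZ}. This bounds the
number of $F$-jumping numbers in $[0,1)$, and hence their denominators and the
gaps between them. A continuity estimate then forces certain $F$-thresholds of
$f$ and $f+h$ to coincide, and the test ideals are recovered from these
thresholds.

The second approach is through finite determinacy. Over an algebraically
closed field, Svoray \cite[Section 2]{Sv1}, who records that Brenner had also
suggested the idea, obtains $\fpt(f)=\fpt(f+h)$ for
$h\in\m^{2\ell-\ord(f)+3}$; see \cite{Sv2} for related results on $F$-jumping
numbers. Here the work is done by the determinacy theorem of Boubakri, Greuel,
and Markwig \cite{BGM}, which builds, by successive approximation, a formal
automorphism taking $(f)$ to $(f+h)$. This automorphism carries one family of
test ideals to the other, and a further argument is needed to see that the two
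families are equal.

Our proof compares the ideals directly. Each test ideal with parameter in
$[0,1)$ is reached from the unit ideal by finitely many operations
$I\mapsto(f^cI)^{[1/p]}$, with $0\leq c<p$. By Nakayama's lemma, a perturbation
that is small compared with the output of such an operation does not change
that output at all, so no error accumulates from one step to the next
(Proposition \ref{key: P}). As in \cite{HNBW}, the Jacobian ideal supplies a
lower bound for all the outputs. We do not quote this bound from \cite{KLZ},
since the same induction proves it in a few lines (Proposition \ref{jac: P}).
Beyond the definition of test ideals, the Theorem thus rests only on Nakayama's
lemma and the flatness of Frobenius. It uses no $F$-thresholds, no discreteness
or rationality of jumping numbers, and no changes of coordinates.

The recursion itself is standard; versions of it appear in
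\cite{BMS09,Sato,M2}. To our knowledge, Proposition \ref{key: P} is new. We end
with two by-products that are not needed for the Theorem: a necessary and
sufficient condition for local constancy of test ideals, and a bound that is
independent of $p$.

\begin{notation}
The letters $q$ and $q'$ denote powers of the prime $p$, and $(S,\n)$ is an
$F$-finite regular local ring of characteristic $p$. We write
$R=\mathbb{L}[x_1,\dots,x_n]$, where $n\geq1$ and $\mathbb{L}$ is an $F$-finite
field of characteristic $p$, and we set $\m=(x_1,\dots,x_n)$ and
$\partial_i=\partial/\partial x_i$.
\end{notation}

\section{Preliminaries}

Everything in this section is well known; see \cite{BMS08,BMS09}.

\subsection{Frobenius roots}
For an ideal $\fb$ of $S$, let $\fb^{[q]}$ be the ideal generated by the $q$-th
powers of its elements. The Frobenius root $\fa^{[1/q]}$ of an ideal $\fa$
\cite[Definition 2.2]{BMS08} is the ideal characterized by
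\begin{equation}\label{root: e}
\fa^{[1/q]}\subseteq\fb\iff\fa\subseteq\fb^{[q]}.
\end{equation}
Frobenius is flat on a regular ring \cite{Kunz}, so
$(\fb^{[q]}:v^q)=(\fb:v)^{[q]}$ for $v\in S$. In particular, $v^q\in\fb^{[q]}$
only if $v\in\fb$. Together with \eqref{root: e}, this formula for the colon
gives, for $u,v\in S$,
\begin{equation}\label{rules: e}
(v^qu)^{[1/q]}=v\cdot(u)^{[1/q]}
\quad\text{and}\quad
\big((u)^{[1/q]}\big)^{[1/q']}=(u)^{[1/qq']}.
\end{equation}

\subsection{Test ideals}

\begin{definition}
Let $f\in S$ and $\lambda\geq0$. The ideals $(f^{\up{q\lambda}})^{[1/q]}$
increase with $q$, and their common value for $q\gg0$ is the
\textsl{test ideal} $\tau(f^\lambda)$. Test ideals decrease as $\lambda$ grows.
A number $\xi\geq0$ is an \textsl{$F$-jumping number} of $f$ if
$\tau(f^\xi)\neq\tau(f^\lambda)$ for all $0\leq\lambda<\xi$, and the
\textsl{$F$-pure threshold} is $\fpt(f)=\sup\{\lambda:\tau(f^\lambda)=S\}$.
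\end{definition}

\begin{lemma}\label{recursion: L}
For $f\in S$, $c\in\NN$, and $\lambda\geq0$, we have
\[
\tau(f^{c/q})=(f^c)^{[1/q]},\qquad
\tau(f^{c+\lambda})=f^c\,\tau(f^\lambda),\qquad
\tau(f^{(c+\lambda)/p})=\big(f^c\,\tau(f^\lambda)\big)^{[1/p]}.
\]
\end{lemma}

\begin{proof}
For $q'\gg0$, the left-hand sides are $(f^{cq'})^{[1/q'q]}$,
$(f^{cq'+\up{q'\lambda}})^{[1/q']}$, and $(f^{cq'+\up{q'\lambda}})^{[1/q'p]}$.
Now apply \eqref{rules: e}.
\end{proof}

\begin{remark}[Induction on digits]\label{digits: R}
Let $f,g\in S$ and $0\leq\lambda<1$. For $q\gg0$, the parameter
$\up{q\lambda}/q$ is less than one, and gives the same test ideals of $f$ and
$g$ as $\lambda$ does. Its base $p$ expansion terminates, so it is obtained
from $0$ by finitely many steps
\[
\lambda\longmapsto\frac{c+\lambda}{p},\qquad c\in\{0,1,\dots,p-1\},
\]
each of which inserts a leading digit. Hence, to prove a property of the ideals
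$\tau(f^\lambda)$ and $\tau(g^\lambda)$ for all $0\leq\lambda<1$, it is enough
to check it at $\lambda=0$, where both equal $S$, and to show that each such
step preserves it.
\end{remark}

\begin{remark}\label{jumping: R}
If $0\neq f\in\n$, then the function $\lambda\mapsto\tau(f^\lambda)$ on $[0,1)$
determines $\fpt(f)$ and all $F$-jumping numbers of $f$. Indeed,
$\tau(f^1)=(f)$ is proper, so $\fpt(f)\leq1$. The number $1$ is always a
jumping number, because $f^{q-1}\notin(f)^{[q]}$ shows that
$\tau(f^{1-1/q})\neq(f)$ for every $q$. Finally, the second identity of Lemma
\ref{recursion: L} shows that $\xi>0$ is a jumping number if and only if
$\xi+1$ is.
\end{remark}

\section{A computation with derivatives}

In this section $S=R_\m$. Each $\partial_i$ extends to a derivation of $S$.
It kills $p$-th powers, and therefore maps every ideal of the form $\fa^{[p]}$
into itself. The next identity is classical: it is a form of the rule
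$C(f^{p-1}df)=df$ for the Cartier operator \cite{Cartier}.

\begin{lemma}\label{cartier: L}
If $f\in R$, then
$\partial_i^{\,p-1}(f^{p-1}\partial_if)=(p-1)!\,(\partial_if)^p$.
\end{lemma}

\begin{proof}
Substituting $x_i+t$ for $x_i$ turns $f$ into $f+w$, where
$w=(\partial_if)\,t+\cdots\in tR[t]$. By Taylor's formula, the left-hand side
is $(p-1)!$ times the coefficient of $t^{p-1}$ in
\[
(f+w)^{p-1}\,\partial_tw
=\sum_{k=0}^{p-1}\binom{p-1}{k}f^{p-1-k}\,w^k\,\partial_tw .
\]
For $k<p-1$, the polynomial $w^k\partial_tw$ is the derivative of
$w^{k+1}/(k+1)$, and in characteristic $p$ a derivative has no $t^{p-1}$ term.
The remaining summand is $w^{p-1}\partial_tw=(\partial_if)^p\,t^{p-1}+\cdots$.
\end{proof}

\begin{proposition}[Katzman--Lyubeznik--Zhang \cite{KLZ}]\label{jac: P}
If $f\in R$ and $0\leq\lambda<1$, then $\Jac(f)S\subseteq\tau(f^\lambda)$.
\end{proposition}

\begin{proof}
We use induction on digits. Suppose that the containment holds for $\lambda$,
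and let $\fa=\tau(f^{(c+\lambda)/p})$, with $0\leq c\leq p-1$. By Lemma
\ref{recursion: L}, $\fa^{[p]}$ contains $f^c\Jac(f)$, and hence contains $f^p$
and each $f^{p-1}\partial_if$. Being stable under $\partial_i$, it contains
$(\partial_if)^p$ as well, by Lemma \ref{cartier: L}. Thus $\fa$ contains $f$
and each $\partial_if$.
\end{proof}

\section{Local $\m$-adic constancy}

\subsection{Proof of the main theorem}
The following result holds in any $F$-finite regular local ring $(S,\n)$.

\begin{proposition}\label{key: P}
Let $f,g\in S$, and let $J$ be an ideal contained in $\tau(f^\lambda)$ for all
$0\leq\lambda<1$. If $g-f\in(\n J)^{[p]}$, then
$\tau(f^\lambda)=\tau(g^\lambda)$ for all $0\leq\lambda<1$.
\end{proposition}

\begin{proof}
We again use induction on digits. Suppose that
$\tau(f^\lambda)=\tau(g^\lambda)=I$, and let $0\leq c\leq p-1$. By Lemma
\ref{recursion: L}, the test ideals of $f$ and $g$ at $(c+\lambda)/p$ are
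\[
\fa=(f^cI)^{[1/p]}\quad\text{and}\quad\fb=(g^cI)^{[1/p]}.
\]
Since $J\subseteq\fa$, the elements $f^c$ and $g^c$ are congruent modulo
$(\n\fa)^{[p]}$. Therefore
\[
g^cI\subseteq f^cI+(\n\fa)^{[p]}\subseteq\fa^{[p]}
\quad\text{and}\quad
f^cI\subseteq g^cI+(\n\fa)^{[p]}\subseteq(\fb+\n\fa)^{[p]}.
\]
By \eqref{root: e}, this says that $\fb\subseteq\fa\subseteq\fb+\n\fa$, and
Nakayama's lemma gives $\fa=\fb$.
\end{proof}

\begin{theorem}\label{main: T}
Let $S=R_\m$, let $f\in R$ satisfy $\sqrt{\Jac(f)}=\m$, and let $\ell$ be the
length of $R/\Jac(f)$. If $h\in\m^{p(\ell+n)}$, then, in $S$,
\[
\tau(f^\lambda)=\tau((f+h)^\lambda)\quad\text{for all }0\leq\lambda<1.
\]
Moreover, $f$ and $f+h$ have the same $F$-pure threshold and $F$-jumping
numbers in $S$.
\end{theorem}

\begin{proof}
Write a monomial of degree at least $p(\ell+n)$ as $x^{p\alpha+\beta}$, with
$0\leq\beta_i<p$ for all $i$. Then $|\beta|<pn$, so $|\alpha|\geq\ell+1$.
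Since $\m^\ell\subseteq\Jac(f)$, it follows that
\[
h\in(\m^{\ell+1})^{[p]}\subseteq(\m\Jac(f))^{[p]}.
\]
By Proposition \ref{jac: P}, we may apply Proposition \ref{key: P} with
$J=\Jac(f)S$ and $g=f+h$, which gives the equality of test ideals. These ideals
contain $J\neq0$, so $f$ and $f+h$ are non-zero elements of $\n$. The last
assertion now follows from Remark \ref{jumping: R}.
\end{proof}

\subsection{Two by-products}
Proposition \ref{key: P} makes no reference to isolated singularities, and it
leads to an exact criterion. For $f\in S$, set
$\sigma(f)=\bigcap_{0\leq\lambda<1}\tau(f^\lambda)$.

\begin{corollary}\label{criterion: C}
For an element $f$ of an $F$-finite regular local ring $(S,\n)$, the following
are equivalent.
\begin{enumerate}
\item For some $N$, we have $\tau(f^\lambda)=\tau((f+h)^\lambda)$ for all
$h\in\n^N$ and $0\leq\lambda<1$.
\item The ideal $\sigma(f)$ contains a power of $\n$.
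\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds, then $(\n\,\sigma(f))^{[p]}$ contains a power of $\n$, and
Proposition \ref{key: P} gives (1). If (1) holds and $h\in\n^N$, then
$\sigma(f)=\sigma(f+h)$ contains both $f$ and $f+h$. Hence
$\n^N\subseteq\sigma(f)$.
\end{proof}

\begin{remark}
Let $0\neq f\in\n$. Because the $F$-jumping numbers of $f$ are discrete
\cite[Theorem 1.1]{BMS09}, we have $\sigma(f)=(f^{q-1})^{[1/q]}$ for $q\gg0$.
By Fedder's criterion \cite{Fedder}, this ideal defines the locus where $S/(f)$
is not $F$-pure. Thus the conditions of Corollary \ref{criterion: C} hold
precisely when $S/(f)$ is $F$-pure away from the closed point.
\end{remark}

The bounds coming from finite determinacy do not involve $p$. A different
inductive step gives such a bound here too. The hypothesis on $h$ below is
modeled on Samuel's determinacy theorem \cite{Samuel}, which the proof does not
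use.

\begin{proposition}
Let $S=R_\m$, and let $f\in R$ satisfy $\Jac(f)\subseteq\m$. If
$h\in\m\Jac(f)^2$, then $\tau(f^\lambda)=\tau((f+h)^\lambda)$ in $S$ for all
$0\leq\lambda<1$. In particular, Theorem \ref{main: T} also holds for
$h\in\m^{2\ell+1}$.
\end{proposition}

\begin{proof}
Set $g=f+h$ and $J=\Jac(f)S$. As $h$ and its partial derivatives lie in $\n J$,
Nakayama's lemma gives $\Jac(g)S=J$. We use induction on digits, with $I$, $c$,
$\fa$, and $\fb$ as in the proof of Proposition \ref{key: P}. We will show that
$\fb\subseteq\fa$ using only that $g-f\in J^2$; the reverse containment then
follows by symmetry.

By the binomial theorem, it suffices to show that
$f^{c-k}J^{2k}I\subseteq\fa^{[p]}$ for $0\leq k\leq c$. This holds for $k=0$.
Suppose that it holds for some $k<c$, put $b=c-k$, and let $u\in J^{2k}I$ and
$v\in J$. Proposition \ref{jac: P} gives $J\subseteq I$, so
$v\,\partial_iu\in J^{2k}I$ by the Leibniz rule. Hence
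\[
b\,f^{b-1}(\partial_if)\,vu
=v\,\partial_i(f^bu)-f^b\,v\,\partial_iu\in\fa^{[p]}.
\]
As $0<b<p$, and $f^{b-1}\cdot f\cdot vu$ also lies in $\fa^{[p]}$, we conclude
that $f^{b-1}J^{2k+2}I\subseteq\fa^{[p]}$.
\end{proof}

\end{document}
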